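# Finite rank and optimal regularity for maximizers of weighted Laplace eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinokurov proved that absolutely continuous maximizers of the $p$-normalized $k$th Laplace eigenvalue on a closed $m$-manifold are induced by $p$-harmonic maps into the Hilbert sphere. For every $2<p\le m$ we prove that the target is finite-dimensional and that absolute continuity need not be assumed. We also prove that the singular set has codimension at least $\lceil p+2+2\sqrt p\,\rceil$, and that this bound is optimal. The main step is that a $p$-harmonic map of finite spectral index has finite spectral nullity. Its proof uses no information on the size of the critical set.

## 1. Introduction

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $m\ge3$, and $k\ge1$, $2<p\le m$, $q=p/(p-2)$. Integrals without a measure are taken with respect to the volume $dv$.

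A pair $(\alpha,\mu)$ is *admissible* if $0\neq\alpha\in L^q(M)$ is nonnegative and $\mu\ne0$ is a nonnegative Radon measure without atoms. Put
$$
\lambda_k(\alpha,\mu)=\inf_F\sup_{\phi\in F\setminus\{0\}}\frac{\int\alpha|\nabla\phi|^2}{\int\phi^2d\mu},
\qquad
\bar\lambda_{k,p}(\alpha,\mu)=\lambda_k(\alpha,\mu)\frac{\mu(M)}{\|\alpha\|_{L^q}},
$$
where $F$ ranges over the $(k+1)$-dimensional subspaces of $C^\infty(M)$ that inject into $L^2(\mu)$. Let $\Lambda_{k,p}(g)<\infty$ be the supremum of $\bar\lambda_{k,p}$ over smooth positive pairs. The inequality $\lambda_k(\alpha,\mu)\ge1$ holds exactly when the form
$$
Q_{\alpha,\mu}(\phi)=\int\alpha|\nabla\phi|^2-\int\phi^2d\mu
$$
has index at most $k$ on $C^\infty(M)$.

Let $S^\infty$ be the unit sphere of $\ell^2$. A map $u\in W^{1,p}(M,S^\infty)$ is *$p$-harmonic* if $-\operatorname{div}(|du|^{p-2}du)=|du|^pu$ weakly. We write $Q_u$ for the form of the pair $(|du|^{p-2},|du|^pdv)$. We call $u$ *stable* on an open set if $Q_u\ge0$ on functions compactly supported there. This is the "spectral stability" of [V2].

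### Previous results

The analogous problem with $p=2$ and $\alpha\equiv1$ is well understood. After work of Karpukhin and Stern [KS], Vinokurov [V1] obtained maximizers induced by harmonic maps into finite-dimensional spheres, with the sharp bound $m-7$ on the dimension of the singular set. In [V3] he treated all nonatomic maximizing measures, and §1.4 of that paper discusses the difficulties for $p>2$. The case $p=m$ is eigenvalue maximization in a conformal class, treated by Petrides [P] and Vinokurov [V2].

For general $p>2$, the best result we know is [V2, Theorems 1.1 and 1.7]. Maximizers exist if $p<m$. Every maximizer with $\mu\in L^1$ is induced by a locally stable $p$-harmonic map into $S^\infty$, whose singular set has codimension at least $3+\lfloor p+2\sqrt{p-1}\rfloor$. Three points are left open there.

1. The target is shown to be finite-dimensional only if $p\ge m-2\sqrt{m-2}$. For smaller $p$, Remark 1.9 of [V2] notes that a large critical set $\{du=0\}$ might allow $Q_u$ to have finite index and an infinite-dimensional kernel.
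2. General measures $\mu$ are not covered, even for the inequality $\bar\lambda_{k,p}\le\Lambda_{k,p}$ (Remark 1.3).
3. The known singular maximizers have codimension at least $3+\lceil2p\rceil$, which does not match the bound (Theorem 1.12 and Remark 1.13).

### New results

We settle all three points. Set
$$
d_p=\lceil\,p+2+2\sqrt p\,\rceil .
$$

**Theorem A.** *Every admissible pair satisfies $\bar\lambda_{k,p}(\alpha,\mu)\le\Lambda_{k,p}(g)$. If equality holds then, after multiplying $\alpha$ and $\mu$ by positive constants,*
$$
\alpha=|du|^{p-2},\qquad \mu=|du|^p\,dv,\qquad \lambda_k(\alpha,\mu)=1
$$
*for a locally stable $p$-harmonic map $u:M\to S^n$ with $n<\infty$. The map is locally $C^{1,\gamma}$ outside a closed set $\Sigma$. This set is empty if $m<d_p$, finite if $m=d_p$, and of Hausdorff dimension at most $m-d_p$ if $m>d_p$.*

**Theorem B.** *Let $m\ge d_p$ and let $0\le j\le m-d_p$ be an integer. There is a smooth metric on $S^{m-j}\times\mathbb T^j$ for which $\bar\lambda_{1,p}$ has a unique maximizer up to scaling, and this maximizer is singular exactly along two $j$-dimensional tori.*

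**Theorem C.** *Let $u\in W^{1,p}(M,S^\infty)$ be a nonconstant $p$-harmonic map such that $Q_u$ has finite index. Then the kernel of $Q_u$, in the completion of $C^\infty(M)$ with respect to $\int(|du|^{p-2}|\nabla\phi|^2+|du|^p\phi^2)$, is finite-dimensional. In particular, $u$ takes values in a finite-dimensional subsphere.*

Together with the existence theorem of [V2], Theorem A shows that for all $2<p<m$ the supremum $\Lambda_{k,p}(g)$ is attained by a map into a finite-dimensional sphere. By Theorems A and B, all maximizers on all closed $m$-manifolds are continuous **if and only if** $p>m-2\sqrt{m-1}$.

The number $d_p$ exceeds the earlier codimension bound by one when $N-2\sqrt{N-1}<p<N-2\sqrt{N-2}$ for some integer $N$, for instance when $p=3$. Otherwise the two bounds agree.

### Method

For Theorem C we show that the $L^1(\mu)$ and $L^\beta(\mu)$ norms are equivalent on the kernel for some $\beta>1$. There are three steps.

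- A Hardy inequality (§4) forces part of the $L^\beta$ mass of a kernel element onto the set where $|du|$ is comparable to the inverse regularity scale.
- A weighted monotonicity argument (§5) gives a function $\psi$ that is polynomially large on most of that set.
- Finite index bounds $\int|\phi|\psi\,d\mu$ by $\int|\phi|\,d\mu$ for kernel elements $\phi$ (§6).

Several tools come from earlier work. The cone computation in §3 follows the method of [SU, XY], and the resulting threshold is the known stability threshold of the equator map [Ho, MM]. Lemma 4.3 is a cone-splitting lemma in the manner of [CN]. Applying the Sobolev inequality to $|du|^{p/2}\phi$ is an idea that [V2] credits to notes of Karpukhin and Stern; see also [P].

## 2. Preliminaries

For a locally stable $p$-harmonic map $u$, let $\Sigma$ be the complement of the largest open set on which $u$ is continuous. In §§3–6 we write
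$$
f=|du|,\qquad \alpha=f^{p-2},\qquad \mu=f^p\,dv,\qquad P=f^{-2}u^*g_{S^\infty}.
$$
Where $f\neq0$, the tensor $P$ is nonnegative and has trace one. For a vector field $Z$ put
$$
\operatorname{div}_uZ=\operatorname{div}Z-p\langle P,\nabla Z\rangle .
$$
We use the following results of [V2].

**(F1)** (Proposition 4.3, Corollary 4.4, Lemmas 4.6 and 4.7.) Let $(\alpha_j,\mu_j)$ be smooth positive pairs with $\|\alpha_j\|_{L^q}=\mu_j(M)=1$ and $\lambda_k(\alpha_j,\mu_j)\to\Lambda=\Lambda_{k,p}(g)$. Suppose that $\alpha_j\to\alpha_\infty$ in $L^q$ and that $\mu_j$ converges weakly to a nonatomic measure $\mu_\infty$. Then $\Lambda^{(p-2)/2}\alpha_\infty=|du|^{p-2}$ and $\Lambda^{p/2}\mu_\infty=|du|^pdv$ for a locally stable $p$-harmonic map $u:M\to S^\infty$.

**(F2)** (Lemma 5.6, Proposition 5.3.) A locally stable $p$-harmonic map is stationary:
$$
\int\operatorname{div}_uZ\,d\mu=0\quad\text{for every compactly supported Lipschitz field }Z.\tag{2.1}
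$$
On closed $M$ there are $r_*\in(0,1]$ and $C$ such that $\theta(x,r)=e^{Cr}r^{p-m}\mu(B_r(x))$ is nondecreasing for $r\le r_*$. In particular $\theta$ is bounded. In Euclidean space $C=0$, and by the monotonicity identity, $\theta(x,r)=\theta(x,R)$ forces $u$ to be radially constant on $B_R(x)\setminus B_r(x)$.

**(F3)** (Lemmas 5.13 and 5.14.) The map $u$ is locally $C^{1,\gamma}$ off $\Sigma$. There is $\varepsilon_*>0$ such that $\theta(x,r)<\varepsilon_*$ implies $x\notin\Sigma$.

**(F4)** (Lemma 5.15 and the proof of Theorem 5.16.) A sequence of stable $p$-harmonic maps of bounded energy on a ball subconverges, after linear isometries of the target, strongly in $W^{1,p}_{\rm loc}$ to a stable $p$-harmonic map. As in [V2], we apply this to rescalings, whose metrics converge smoothly to the Euclidean one.

Federer's dimension reduction also holds. Suppose that for $n+1<d$ there is no nonconstant stable $p$-harmonic map $v(x/|x|)$ on $\mathbb R^{n+1}$ with $v\in C^1(S^n,S^\infty)$. Then $\dim\Sigma\le m-d$ for every locally stable $p$-harmonic map on any $m$-manifold. Moreover $\Sigma$ is discrete if $m=d$ and empty if $m<d$.

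We put
$$
\Omega=M\setminus\Sigma,\qquad U=\{x\in\Omega:f(x)>0\}.
$$
Both $\alpha$ and $\mu$ vanish almost everywhere off the open set $U$. On $U$ the system is nondegenerate, so $u$ is smooth there by the Schauder estimates, which do not depend on the dimension of the target.

The next lemma is in [V2, §2.4]. We recall its short proof.

**Lemma 2.1.** *Let $(\alpha,\mu)$ be any admissible pair such that $Q_{\alpha,\mu}$ has finite index. Then every point has a neighbourhood on which $Q_{\alpha,\mu}\ge0$, and there is $K>0$ such that*
$$
\int\phi^2d\mu\le\int\alpha|\nabla\phi|^2+K\int\alpha\phi^2\quad\text{for all Lipschitz }\phi.\tag{2.2}
$$

*Proof.* The form is nonnegative on some punctured ball about each point, since otherwise there would be infinitely many negative directions with disjoint supports. Points have zero $p$-capacity, $\alpha\in L^q$, and $\mu$ has no atoms, so the puncture can be filled in. Now take a finite smooth partition $\sum\xi_i^2=1$ subordinate to such balls and add the inequalities $Q_{\alpha,\mu}(\xi_i\phi)\ge0$. ∎

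## 3. The Bochner inequality and the singular set

On $U$ put $X=\nabla\log f$ and $A=g+(p-2)P$.

**Lemma 3.1.** *For Lipschitz functions $\xi$ and $\zeta\ge0$ with compact support in $\Omega$,*
$$
\int|X|^2\xi^2d\mu\le C\int\big(|\nabla\xi|^2+(1+f^2)\xi^2\big)d\mu,\tag{3.1}
$$
$$
\int\Big[(p-1)|X|^2+\langle\mathrm{Ric},P\rangle-(1-|P|^2)f^2\Big]\zeta\,d\mu\le-\int A(X,\nabla\zeta)\,d\mu.\tag{3.2}
$$
*Moreover $f^{p/2}$ and $f^p$ belong to $H^1_{\rm loc}(\Omega)$.*

*Proof.* Let $\tau=\operatorname{tr}\nabla du$, with the pulled-back connection. On $U$ the Bochner formula reads
$$
\operatorname{div}(f\nabla f)=|\nabla du|^2+\langle\nabla\tau,du\rangle+f^2\langle\mathrm{Ric},P\rangle-(1-|P|^2)f^4 .
$$
The $p$-harmonic map equation says that $f^{p-2}du$ is covariantly divergence free. Hence $\tau=-(p-2)du(X)$ and
$$
f^{p-2}\langle\nabla\tau,du\rangle=\operatorname{div}\langle\tau,f^{p-2}du\rangle=-(p-2)\operatorname{div}(f^pPX).
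$$
Multiply the Bochner formula by $f^{p-2}$ and use $|\nabla du|\ge|\nabla f|$. This gives
$$
\operatorname{div}(f^pAX)\ge f^p\big[(p-1)|X|^2+\langle\mathrm{Ric},P\rangle-(1-|P|^2)f^2\big].
$$

Test this against $\chi_\varepsilon(f)\zeta$, where $\chi_\varepsilon$ is smooth and nondecreasing, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. The test function has compact support in $U$. Integration by parts produces the extra term $-\int\zeta\chi_\varepsilon'(f)fA(X,X)\,d\mu\le0$, which we discard. So (3.2) holds with $\chi_\varepsilon(f)\mu$ in place of $\mu$.

Taking $\zeta=\xi^2$, applying Cauchy–Schwarz and letting $\varepsilon\to0$ gives (3.1). Then (3.2) follows by dominated convergence. Finally, (3.1) bounds $(f^{p/2}-\varepsilon)_+$ in $H^1_{\rm loc}(\Omega)$, and $f$ is locally bounded in $\Omega$. ∎

**Proposition 3.2.** *For a locally stable $p$-harmonic map on any $m$-manifold, $\dim\Sigma\le m-d_p$. The set $\Sigma$ is discrete if $m=d_p$ and empty if $m<d_p$.*

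*Proof.* Let $v(x/|x|)$ be a nonconstant stable cone on $\mathbb R^{n+1}$ as in (F4). Its energy is locally finite, so $n+1>p$ and $n\ge2$. The map $v$ is $p$-harmonic on $S^n$, and the proof of Lemma 3.1 applies to it. With $f=|dv|$ put
$$
E=\int_{S^n}f^p,\qquad I=\int_{S^n}f^{p+2},\qquad J=\int_{\{f>0\}}f^{p-2}|\nabla f|^2 .
$$
Take $\zeta=1$ in (3.2) and use $|P|^2\ge1/n$. This gives $(p-1)J+(n-1)E\le\frac{n-1}nI$, and so
$$
I\ge J+nE .
$$

Next insert $(f-\varepsilon)_+(x/|x|)\,\chi(|x|)$ in the stability inequality and let $\varepsilon\to0$. The infimum of $\int r^{n-p+2}\chi'^2dr\big/\int r^{n-p}\chi^2dr$ over $\chi\in C_c^\infty(0,\infty)$ is $(n+1-p)^2/4$. Therefore
$$
I\le J+\tfrac14(n+1-p)^2E .
$$
It follows that $n+1-p\ge2\sqrt n$, that is, $n\ge(1+\sqrt p)^2$. Thus $n+1\ge d_p$, and (F4) completes the proof. ∎

## 4. A Hardy inequality for the regularity scale

In §§4–6, $u$ is a fixed map as in Theorem C. It is locally stable by Lemma 2.1. Constants may depend on $u$ unless we say otherwise.

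**Lemma 4.1.** *There is $\varepsilon_0>0$ such that $r\le r_*$ and $\theta(x,r)<\varepsilon_0$ imply $x\in\Omega$ and $f(x)\le8/r$.*

*Proof.* By monotonicity, $\theta(y,s)\le C\varepsilon_0$ for $y\in B_{r/2}(x)$ and $s\le r/2$. So $B_{r/2}(x)\subset\Omega$ by (F3).

Let $y$ maximize $(r/4-d(x,y))f(y)$ on $\overline B_{r/4}(x)$, and suppose that the maximum exceeds $2$. With $s=1/f(y)$ we then have $f\le2/s$ on $B_s(y)$. By (3.2), $\operatorname{div}(A\nabla f^p)\ge-Cs^{-2}f^p$ weakly on this ball, where we set $A=g$ off $U$. Since $g\le A\le(p-1)g$, Moser's estimate gives
$$
s^{-p}=f(y)^p\le Cs^{-m}\mu(B_s(y))\le C\varepsilon_0s^{-p}.
$$
This is false for small $\varepsilon_0$. So the maximum is at most $2$, and $f(x)\le 8/r$. ∎

Let $r_0\le r_*$ be a small radius, to be fixed in Lemma 4.4. For $\vartheta\ge\varepsilon_0$ define
$$
\rho_\vartheta(x)=\min\Big\{r_0,\ \inf\{d(x,y)+s:\ 0<s\le r_0,\ \theta(y,s)\ge\vartheta\}\Big\},\qquad\rho=\rho_{\varepsilon_0}.
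$$
These functions are $1$-Lipschitz and nondecreasing in $\vartheta$, and $\rho_\vartheta\equiv r_0$ for large $\vartheta$. Lemma 4.1 and the local boundedness of $f$ in $\Omega$ give
$$
\{\rho=0\}=\Sigma,\qquad\rho f\le8\ \text{ on }\Omega .\tag{4.1}
$$

**Proposition 4.2.** *If $r_0$ is small enough, there are $\varepsilon_1,C>0$ such that every Lipschitz function $w\ge0$ satisfies*
$$
\int w\,d\mu\le2\int_{\{\rho\ge\varepsilon_1\}}w\,d\mu+C\int\rho|\nabla w|\,d\mu .
$$

This is trivial if $\Sigma$ is empty, so in the rest of this section we assume $m\ge d_p$.

**Lemma 4.3.** *For each $\delta>0$ there are $\eta,r_1>0$ with the following property. If $x_0\in M$, $R\le r_1$ and $\vartheta\ge\varepsilon_0$, then in normal coordinates at $x_0$ the set*
$$
\mathcal Y=\{y\in B_{6R}(x_0):\ \vartheta\le\theta(y,4R)\le\theta(y,50R)\le\vartheta+\eta\}
$$
*lies within distance $\delta R$ of an affine subspace of codimension at least $d_p$.*

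*Proof.* Suppose this fails along a sequence with $\eta_j,R_j\to0$, and rescale so that $R_j=1$. By (F4) we may assume that the maps converge strongly to a stable map $v$ on the Euclidean ball $B_{60}$. We may also assume that the closures of the sets $\mathcal Y_j$ converge to a nonempty compact set $\mathcal Y_\infty\subset\overline B_6$. Fix $y_0\in\mathcal Y_\infty$ and let $V=\operatorname{span}(\mathcal Y_\infty-y_0)$. Since the conclusion fails for every $j$, we have $\dim V>m-d_p\ge0$.

For $y\in\mathcal Y_\infty$ the densities of $v$ at radii $4$ and $50$ are equal and positive. Thus $dv_x(x-y)=0$ for almost every $x$ with $4<|x-y|<50$. On the annulus $\mathcal A=\{16<|x-y_0|<38\}$ all these relations hold together. Hence $v$ agrees on $\mathcal A$ with a map that is $0$-homogeneous about $y_0$ and invariant under translations by $V$.

This map is nonconstant, because the density is positive and constant in the radius, and $m>p$. It is therefore discontinuous at every point of $y_0+V$. So the singular set of $v$ contains $\mathcal A\cap(y_0+V)$, which contradicts Proposition 3.2. ∎

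**Lemma 4.4.** *There are $T\ge10$ and $\eta>0$ such that the following holds if $r_0$ is small enough. Let $\vartheta\ge\varepsilon_0$, $a=\rho_\vartheta$, $b=\rho_{\vartheta+\eta}$ and $0<\varepsilon\le1/(100T)$. Then there is a Lipschitz field $W$ with $|W|\le Ca$ and*
$$
\operatorname{div}_uW\ge\mathbf 1_{\{a\le\varepsilon b\}}-\frac1{12T}\mathbf 1_{\{a\le6T\varepsilon b\}}\qquad\mu\text{-a.e.}
$$

*Proof.* Put $\sigma=1/(12p)$. The number $T\geq10$ will be chosen at the end, depending only on $m$ and $p$. Choose $\delta<1/T$ with
$$
(\delta T)^\sigma\log(1/\delta)\le T^{-2}.\tag{4.2}
$$
Take $\eta,r_1$ from Lemma 4.3. Let $r_0\le r_1$ be so small that $g$ is nearly Euclidean on balls of radius $r_0$.

*Step 1: a nearby subspace.* For $r\in2^{\mathbb Z}$ put $R=Tr$ and
$$
E_r=\{r\le a<2r\}\cap\{a\le\varepsilon b\}.
$$
Let $x_0\in E_r$ and $B=B_{2R}(x_0)$. Then $r_0\ge b(x_0)\ge R/(T\varepsilon)\ge100R$, and so
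$$
a\le3R\le6T\varepsilon b\quad\text{on }B.\tag{4.3}
$$

For $x\in B$, the infimum defining $a(x)$ may be restricted to pairs $(y,s)$ with $d(x,y)+s<4R$. Each such $y$ lies in $B_{6R}(x_0)$ and has $\theta(y,4R)\ge\vartheta$. It also has $\theta(y,50R)<\vartheta+\eta$, because $d(x_0,y)+50R<b(x_0)$. Thus $y\in\mathcal Y$.

Let $L$ be the subspace given by Lemma 4.3. In normal coordinates let $z(x)=x-\pi_L(x)$, where $\pi_L$ is the orthogonal projection, and let $t=|z|$. We have shown that $t\le2a+\delta R$ on $B$. Hence
$$
t\le3a\quad\text{on }B\cap\{a\ge\delta R\}.\tag{4.4}
$$

*Step 2: a local field.* Put $\omega=\min\{1,r^2/t^2\}$. The Euclidean derivative of $\omega z$ is
$$
\omega\Pi-2\omega\mathbf 1_{\{t>r\}}\,t^{-2}z\otimes z,
$$
where $\Pi$ is the projection normal to $L$. This symmetric matrix is at most $\omega\,\mathrm{Id}$ and has trace at least $(d_p-2)\omega$. Since $d_p-2-p>2$ and the metric errors are $O(R^2)\omega$, we obtain $\operatorname{div}_u(\omega z)\ge\omega$ on $B$.

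Define
$$
\xi=\min\{1,(2-d(\cdot,x_0)/R)_+\},\qquad
\chi=\big(\min\{1,a/r\}^\sigma-(\delta T)^\sigma\big)_+,\qquad
Z=\xi^3\chi\,\omega z .
$$
The field $Z$ vanishes outside $B\cap\{a>\delta R\}$. On that set,
$$
\operatorname{div}_uZ\ge\omega\big[\xi^3\chi-3p\,\xi^2\chi\,t/R-p\,\xi^3\,t|\nabla\chi|\big].
$$
By (4.4) and Young's inequality,
$$
p\,t|\nabla\chi|\le\tfrac14\big(\chi+(\delta T)^\sigma\big),\qquad
3p\,\xi^2\frac tR\le\frac{\xi^3}4+C\frac{t^3}{R^3},\qquad
\omega\frac{t^3}{R^3}\le\frac{3a}{T^2R}.
$$
On $E_r\cap B_R(x_0)$ we have $\xi=1$, $\chi\ge\frac12$ and $\omega\ge\frac1{36}$. Therefore, with $C=C(p)$,
$$
\operatorname{div}_uZ\ge\frac1{144}\mathbf 1_{E_r\cap B_R(x_0)}-\Big(\frac{Ca}{T^2R}+(\delta T)^\sigma\Big)\mathbf 1_{B\cap\{a>\delta R\}}.\tag{4.5}
$$
The same estimates give $|Z|\le Ca$ and $|\nabla Z|\le C$.

*Step 3: summation.* For each $r$ let $x_0$ run over a maximal $R$-separated subset of $E_r$. The balls $B_R(x_0)$ cover $E_r$, and their doubles have overlap at most $C(m)$. Let $W$ be $144$ times the sum of all the fields $Z$, over all $r$ and $x_0$.

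At a point where $a>0$, only scales with $a/3\le R\le a/\delta$ contribute. There are at most $C\log(1/\delta)$ of them, and the sum of $a/R$ over them is at most $6$. Hence $|W|\le Ca$ and $|\nabla W|\le C$ on $\{a>0\}$. So $W$, extended by zero on the null set $\{a=0\}$, is Lipschitz. By (4.2), (4.3) and (4.5),
$$
\operatorname{div}_uW\ge\mathbf 1_{\{a\le\varepsilon b\}}-C_0T^{-2}\mathbf 1_{\{a\le6T\varepsilon b\}},\qquad C_0=C_0(m,p).
$$
Take $T=\max\{10,12C_0\}$. ∎

*Proof of Proposition 4.2.* If the proposition fails, there are Lipschitz functions $w_j\ge0$ with
$$
1=\int w_j\,d\mu>2\int_{\{\rho\ge1/j\}}w_j\,d\mu+j\int\rho|\nabla w_j|\,d\mu .
$$
Let $\mathbb E$ be a weak-$*$ cluster point of this sequence in $L^\infty(\mu)^*$. It is a positive functional with $\mathbb E[1]=1$ and
$$
\mathbb E[\mathbf 1_{\{\rho\le\varepsilon\}}]\ge\tfrac12\quad\text{for all }\varepsilon>0 .\tag{4.6}
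$$
Put $a_i=\rho_{\varepsilon_0+i\eta}$, so that $a_0=\rho$ and $a_N\equiv r_0$ for some $N$. Consider the statement

> $(S_i)$: $\ \mathbb E[\operatorname{div}_uZ]=0$ for every Lipschitz field $Z$ such that $|Z|\le Ca_i$ for some $C$.

Applying (2.1) to $w_jZ$ gives $|\int w_j\operatorname{div}_uZ\,d\mu|\le p\int|Z||\nabla w_j|\,d\mu$. So $(S_0)$ holds.

Assume $(S_i)$ and put $F_i(\varepsilon)=\mathbb E[\mathbf 1_{\{a_i\le\varepsilon a_{i+1}\}}]\le1$. By Lemma 4.4,
$$
\frac{F_i(\varepsilon)}{\varepsilon}\le\frac12\cdot\frac{F_i(6T\varepsilon)}{6T\varepsilon}\qquad\text{for }\varepsilon\le\frac1{100T}.
$$
Iterating, we find $F_i(\varepsilon)=o(\varepsilon)$ as $\varepsilon\to0$.

Now let $Z$ be Lipschitz with $|Z|\le Ca_{i+1}$, and let $h=\min\{1,a_i/(\varepsilon a_{i+1})\}$. The field $hZ$, extended by zero where $a_{i+1}=0$, is Lipschitz and satisfies
$$
|hZ|\le Ca_i/\varepsilon,\qquad|\nabla(Z-hZ)|\le C\varepsilon^{-1}\mathbf 1_{\{a_i\le\varepsilon a_{i+1}\}}.
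$$
By $(S_i)$, $|\mathbb E[\operatorname{div}_uZ]|\le CF_i(\varepsilon)/\varepsilon\to0$. This proves $(S_{i+1})$.

By induction, $F_i(\varepsilon)\to0$ for every $i<N$. Since
$$
\{\rho\le\varepsilon^Nr_0\}\subset\bigcup_{i<N}\{a_i\le\varepsilon a_{i+1}\},
$$
this contradicts (4.6). ∎

## 5. A weight that grows near the singular set

Write $\mathcal E(\phi,\varphi)=\int_U\alpha\,\nabla\phi\cdot\nabla\varphi$ and $\mathcal E(\phi)=\mathcal E(\phi,\phi)$. The functions $\phi\in H^1_{\rm loc}(U)$ with $\mathcal E(\phi)+\int\phi^2d\mu<\infty$ form a Hilbert space. Let $\mathcal H$ be the closure of $C^\infty(M)$ in it. This is the completion in Theorem C. It contains $W^{1,p}(M)$, by (2.2) and Hölder's inequality.

The chain rule, weak compactness and Mazur's lemma give the usual rules of calculus in $\mathcal H$:

- $\mathcal H$ is closed under composition with piecewise $C^1$ Lipschitz functions.
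- Its bounded elements form an algebra.
- A bounded element is a limit, in $\mathcal H$ and almost everywhere on $U$, of Lipschitz functions with the same upper and lower bounds.

In particular, (2.2) extends to $\mathcal H\cap L^2(\alpha)$ by truncation.

Since $p>2$, we can fix $\nu$ with
$$
\frac1{p-1}<\nu<1 .
$$
By (2.2), the form $\mathcal E(v,\varphi)+K\int\alpha v\varphi-\nu\int v\varphi\,d\mu$ is coercive on $\mathcal H\cap L^2(\alpha)$. Let $v$ represent the functional $\varphi\mapsto\nu\int\varphi\,d\mu$ with respect to this form. Testing with the negative part of $v$ shows that $v\ge0$. Thus $\psi=1+v\ge1$ satisfies
$$
\mathcal E(\psi,\varphi)=\nu\int\psi\varphi\,d\mu-K\int\alpha(\psi-1)\varphi\qquad\text{for all }\varphi\in\mathcal H\cap L^2(\alpha).\tag{5.1}
$$
By elliptic regularity, $\psi$ is smooth in $U$.

**Proposition 5.1.** *There are $s\in(0,1)$ and $C$ such that, for all $x\in M$ and $r\le1$,*
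$$
\int_{B_r(x)}\psi^{-s}d\mu\le Cr^{m-p+\nu s/2}.
$$

*Proof.* If $\Sigma$ is empty, then $f$ is bounded and the claim is trivial. So assume $m\ge d_p$. Put $Y=\nabla\log\psi$ and $w=\psi^{-s}\le1$, where $s\ge0$ is small. Both $X$ and $Y$ are square integrable with respect to $\mu$ on compact subsets of $\Omega$.

*Step 1: three integral relations.* Let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$. By (3.1), $\zeta f^2=\lim_{\varepsilon\to0}\zeta(f-\varepsilon)_+^2$ is a bounded element of $\mathcal H$. Testing (5.1) with $\zeta f^2\psi^{-1-s}$ gives
$$
\int(\nu f^2-K)\zeta w\,d\mu\le\int\big[Y\cdot\nabla\zeta+2\zeta X\cdot Y-(1+s)\zeta|Y|^2\big]w\,d\mu .
$$
Approximating $w$ by Lipschitz functions, we may use $\zeta w$ in (3.2). This gives
$$
\int\big[(p-1)\zeta|X|^2+A(X,\nabla\zeta)-s\zeta A(X,Y)\big]w\,d\mu\le\int(f^2+C)\zeta w\,d\mu .
$$

Add $\nu$ times the second inequality to the first, so that the terms containing $f^2$ cancel. Since $\nu(p-1)>1$, there is $c_0>0$ such that, for all small $s\ge0$,
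$$
\nu(p-1)|X|^2-2X\cdot Y+(1+s)|Y|^2-\nu sA(X,Y)\ge c_0(|X|^2+|Y|^2).
$$
We obtain
$$
\int\big[c_0\zeta(|X|^2+|Y|^2)+\nu A(X,\nabla\zeta)-Y\cdot\nabla\zeta\big]w\,d\mu\le C\int\zeta w\,d\mu .\tag{5.2}
$$

Now let $Z$ be a Lipschitz field with compact support in $\Omega$. By the same approximation, the divergence theorem for $f^pwZ$ and the identity (2.1) for $wZ$ give
$$
\int\big[\operatorname{div}Z+pX\cdot Z-sY\cdot Z\big]w\,d\mu=0,\tag{5.3}
$$
$$
\int\big[\operatorname{div}_uZ-sY\cdot Z+spP(Y,Z)\big]w\,d\mu=0.\tag{5.4}
$$

*Step 2: extension across $\Sigma$.* By Proposition 3.2, $\dim\Sigma<m-p-2$. So $\Sigma$ can be covered by finitely many balls with $\sum r_i^{m-p-2}$ arbitrarily small. Also $\mu(B_r)\le Cr^{m-p}$. Taking the minimum of the standard cutoffs of these balls, we obtain Lipschitz functions $0\le\xi_j\le1$ with compact support in $\Omega$ such that $\xi_j\to1$ on $\Omega$ and $\int|\nabla\xi_j|^2d\mu\to0$.

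Use (5.2) with $s=0$ and $\zeta=\xi_j^2$. Cauchy–Schwarz and Fatou's lemma show that $X,Y\in L^2(M,\mu)$. Replacing $\zeta,Z$ by $\xi_j\zeta,\xi_jZ$ then extends (5.2)–(5.4) to all Lipschitz $\zeta\ge0$ and $Z$ on $M$.

*Step 3: radial test functions.* Let $s>0$, and put $\sigma=\nu s/2$ and $\kappa=m-p+\sigma\in(3,m)$. Fix $x_0\in U$ and write $r=d(x_0,\cdot)$ and $e=\nabla r$. We take
$$
Z=r^{1-\kappa}e,\qquad\zeta=\frac{r^{2-\kappa}}{\kappa-2},
$$
both multiplied by a cutoff that equals $1$ on $B_{r_2}(x_0)$ and vanishes outside $B_{2r_2}(x_0)$. The small radius $r_2$ is chosen below. The pole is harmless: $f$ and $\psi$ are smooth and positive near $x_0$, so cutting off $B_\varepsilon(x_0)$ produces errors $O(\varepsilon^{m-\kappa})$.

On $B_{r_2}(x_0)$ we have $\nabla\zeta=-Z$ and $\nabla Z=r^{-\kappa}(g-\kappa\,e\otimes e+O(r^2))$. Write
$$
\mathbf x=rX,\qquad\mathbf y=rY,\qquad c_1=c_0/m,\qquad\langle F\rangle=\int_{B_{r_2}(x_0)}F\,r^{-\kappa}w\,d\mu .
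$$
Note that $\langle1\rangle<\infty$. The relations (5.2), (5.3) and (5.4) give, respectively,
$$
\begin{aligned}
\big\langle c_1(|\mathbf x|^2+|\mathbf y|^2)-\nu\,\mathbf x\cdot e-\nu(p-2)P(\mathbf x,e)+\mathbf y\cdot e\big\rangle&\le\mathcal R,\\
\big\langle p-\sigma+p\,\mathbf x\cdot e-s\,\mathbf y\cdot e\big\rangle&\le\mathcal R,\\
\big\langle-\sigma+p\kappa P(e,e)-s\,\mathbf y\cdot e+spP(\mathbf y,e)\big\rangle&\le\mathcal R.
\end{aligned}
$$
Here $\mathcal R=Cr_2^2\langle1\rangle+C(r_2)$, with constants independent of $x_0$. The term $C(r_2)$ bounds the integrals over $r_2\le r\le2r_2$, using $w\le1$ and $X,Y\in L^2(\mu)$.

Put $b=1-\nu s/p\in(\frac12,1)$ and add the three inequalities with weights $1$, $\nu/p$ and $b/s$. The terms $\mathbf x\cdot e$ and $\mathbf y\cdot e$ cancel, and the constant terms add up to $\nu/2$. Hence
$$
\Big\langle\frac\nu2+c_1(|\mathbf x|^2+|\mathbf y|^2)-\nu(p-2)P(\mathbf x,e)+bpP(\mathbf y,e)+\frac{bp\kappa}sP(e,e)\Big\rangle\le\frac{3\mathcal R}s .
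$$
Since $0\le P\le g$, we have $|P(\mathbf x,e)|\le|\mathbf x|P(e,e)^{1/2}$, and likewise for $\mathbf y$. So if $s\le2c_1/p^2$, the integrand is at least $\nu/2$.

Fix such an $s$. Then choose $r_2$ so small that the term $3Cs^{-1}r_2^2\langle1\rangle$ can be absorbed on the left. We obtain $\langle1\rangle\le C$, uniformly in $x_0\in U$. This proves the estimate for balls of radius at most $r_2$ centred in $U$. Any ball that meets $U$ lies in a ball of twice the radius centred in $U$, and for radii bounded below the estimate is trivial. ∎

## 6. Finite nullity: proof of Theorem C

Write $Q=Q_u$, and let $\mathcal N=\{\phi\in\mathcal H:Q(\phi,\cdot)=0\}$ be its kernel.

**Lemma 6.1.** *There is $C$ such that $\int|\phi|\psi\,d\mu\le C\int|\phi|\,d\mu$ for all $\phi\in\mathcal N$.*

*Proof.* Let $\mathcal B$ be the space of $v\in\mathcal H$ for which $Q(v,\cdot)$ is continuous in the $L^1(\mu)$ norm. We claim that $\mathcal B$ is dense in $\mathcal H$.

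Given a bounded $h\in\mathcal H$, let $h_j$ minimize $\mathcal E(v)+j\int(v-h)^2d\mu$ over $v\in\mathcal H$. Truncation shows that $|h_j|\le\|h\|_\infty$. The Euler–Lagrange equation $\mathcal E(h_j,\varphi)=j\int(h-h_j)\varphi\,d\mu$ then gives $h_j\in\mathcal B$. The inequality $\mathcal E(h_j)+j\int(h_j-h)^2d\mu\le\mathcal E(h)$ gives $h_j\to h$ in $\mathcal H$. This proves the claim.

If $N$ is the index of $Q$, we can therefore choose $v_1,\dots,v_N\in\mathcal B$ with $Q(v_i,v_j)=-\delta_{ij}$. The form $Q$ is nonnegative on the $Q$-orthogonal complement of these functions, so
$$
\widetilde Q(\varphi)=Q(\varphi)+\sum_iQ(v_i,\varphi)^2\ge0\quad\text{on }\mathcal H .
$$

For $\phi\in\mathcal N$ we have $Q(|\phi|)=Q(\phi)=0$, and hence $\widetilde Q(|\phi|)\le C\|\phi\|_{L^1(\mu)}^2$. Cauchy–Schwarz for $\widetilde Q$ now gives
$$
|Q(|\phi|,\psi)|\le\widetilde Q(|\phi|)^{1/2}\widetilde Q(\psi)^{1/2}+\sum_i|Q(v_i,|\phi|)|\,|Q(v_i,\psi)|\le C\|\phi\|_{L^1(\mu)} .
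$$
On the other hand, test (5.1) with $\min\{|\phi|,j\}$ and let $j\to\infty$. This gives $Q(|\phi|,\psi)\le-(1-\nu)\int|\phi|\psi\,d\mu$. ∎

By Vitali's lemma we can cover $\Omega$ by balls $B_i=B_{r_i}(x_i)$, with $r_i=\rho(x_i)/4$, such that the balls $\frac15B_i$ are disjoint. On $2B_i$ we have $2r_i\le\rho\le6r_i$. So the balls $2B_i$ have bounded overlap, and $r_if\le4$ on $2B_i$ by (4.1).

Call a measurable set $E\subset\Omega$ *$\tau$-thin* if $\operatorname{vol}(E\cap B_i)\le\tau r_i^m$ for all $i$.

**Lemma 6.2.** *If $E$ is $\tau$-thin and $\varphi\in\mathcal H$, then*
$$
\int_E\varphi^2d\mu\le C\tau^{2/m}\Big(\mathcal E(\varphi)+\int\varphi^2d\mu\Big).
$$

*Proof.* We may assume that $\varphi$ is smooth. Let $\xi$ be a standard cutoff between $B_i$ and $2B_i$. By the Hölder and Sobolev inequalities, and then (3.1) applied to $\xi\varphi$,
$$
\int_{E\cap B_i}\varphi^2d\mu\le C\tau^{2/m}r_i^2\int|\nabla(f^{p/2}\xi\varphi)|^2\le C\tau^{2/m}\int_{2B_i}\big(r_i^2|\nabla\varphi|^2+\varphi^2\big)d\mu .
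$$
Now use $r_i^2f^p\le16\alpha$ and sum over $i$. ∎

*Proof of Theorem C.* Fix $\beta\in(1,2)$ with $(m-p)(\beta-1)\le\nu/2$. Let $\phi\in\mathcal N$ with $\int|\phi|\,d\mu=1$, and put
$$
\varphi=\operatorname{sgn}(\phi)|\phi|^{\beta/2},\qquad I=\int\varphi^2d\mu=\int|\phi|^\beta d\mu<\infty .
$$
We will bound $I$. All constants and parameters below are independent of $\phi$.

*Step 1: an energy bound.* Test $Q(\phi,\cdot)=0$ with $\operatorname{sgn}(\phi)\big((|\phi|+\delta)^{\beta-1}-\delta^{\beta-1}\big)$. This gives
$$
(\beta-1)\int\alpha(|\phi|+\delta)^{\beta-2}|\nabla\phi|^2\le I.
$$
So the functions $\operatorname{sgn}(\phi)\big((|\phi|+\delta)^{\beta/2}-\delta^{\beta/2}\big)$ are bounded in $\mathcal H$. Letting $\delta\to0$, we find
$$
\varphi\in\mathcal H,\qquad\mathcal E(\varphi)\le\frac{\beta^2}{4(\beta-1)}\,I .\tag{6.1}
$$

*Step 2: localization.* Apply Proposition 4.2 to $w=\varphi^2$, by approximation, and use Cauchy–Schwarz:
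$$
I\le2\int_{\{\rho\ge\varepsilon_1\}}\varphi^2d\mu+C\Big(\int(\rho f)^2\varphi^2d\mu\Big)^{1/2}\mathcal E(\varphi)^{1/2}.
$$
Let $G=\{x\in U:\rho f\ge\varepsilon\}$ and $E_1=(U\setminus G)\cap\{\rho\ge\varepsilon_1\}$. By (4.1),
$$
\int(\rho f)^2\varphi^2d\mu\le\varepsilon^2I+64\int_G\varphi^2d\mu.
$$
Using (6.1) and absorbing, we obtain for all small $\varepsilon$
$$
I\le C_1\int_{E_1\cup G}\varphi^2d\mu,\tag{6.2}
$$
with $C_1$ independent of $\varepsilon$.

*Step 3: discarding three thin sets.* By Lemma 6.2 and (6.1), there is $\tau>0$ such that $\int_E\varphi^2d\mu\le I/(6C_1)$ for every $\tau$-thin set $E$.

The volume of $U\setminus G$ tends to zero with $\varepsilon$, and every ball $B_i$ that meets $E_1$ has $r_i\ge\varepsilon_1/6$. So we can fix $\varepsilon$ for which $E_1$ is $\tau$-thin.

For $L>1$ put
$$
E_2=G\cap\{|\phi|>L\rho^{p-m}\},\qquad E_3=G\cap\{\psi<L^{-1}\rho^{-\nu/2}\}.
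$$
On $G\cap B_i$ we have $f\ge\varepsilon/(6r_i)$. Apply Chebyshev's inequality to $\int|\phi|\,d\mu=1$ and to the estimate of Proposition 5.1. This gives
$$
\operatorname{vol}(E_2\cap B_i)\le C\varepsilon^{-p}L^{-1}r_i^m,\qquad\operatorname{vol}(E_3\cap B_i)\le C\varepsilon^{-p}L^{-s}r_i^m .
$$
Fix $L$ so large that $E_2$ and $E_3$ are $\tau$-thin.

On $G\setminus(E_2\cup E_3)$, since $\rho\le1$,
$$
|\phi|^{\beta-1}\le L^{\beta-1}\rho^{-(m-p)(\beta-1)}\le L^{\beta-1}\rho^{-\nu/2}\le L^\beta\psi .
$$
Thus (6.2) gives
$$
I\le\tfrac12I+C_1L^\beta\int|\phi|\psi\,d\mu.
$$
By Lemma 6.1, $I\le C$.

*Step 4: compactness.* Take a sequence $\phi_j\in\mathcal N$ with $\|\phi_j\|_{L^1(\mu)}=1$. By (6.1), the corresponding functions $\varphi_j$ are bounded in $H^1_{\rm loc}(U)$. So a subsequence of $\phi_j$ converges $\mu$-almost everywhere. It is bounded in $L^\beta(\mu)$, and therefore converges in $L^1(\mu)$. The unit sphere of the normed space $(\mathcal N,\|\cdot\|_{L^1(\mu)})$ is thus totally bounded, and $\dim\mathcal N<\infty$.

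Finally, $c\mapsto\langle u,c\rangle$ is a linear map $\ell^2\to\mathcal N$. Its kernel $V$ is closed and has finite codimension. For $c\in V$, the function $\langle u,c\rangle$ vanishes on the nonempty open set $U$, and its differential vanishes almost everywhere off $U$. Since $M$ is connected, $\langle u,c\rangle\equiv0$. So $u$ takes values in the finite-dimensional space $V^\perp$. ∎

## 7. Arbitrary measures: proof of Theorem A

Smoothing $\mu$ may lower the eigenvalues. The next lemma compensates for this by a small addition to $\alpha$.

**Lemma 7.1.** *Let $(\alpha,\mu)$ be admissible with $\lambda_k(\alpha,\mu)=1$. There are smooth positive pairs $(\alpha_t,\mu_t)$ with $\lambda_k(\alpha_t,\mu_t)\ge1$ such that $\alpha_t\to\alpha$ in $L^q$ and $\mu_t\to\mu$ weakly as $t\to0$.*

*Proof.* Let $H_t$ be the heat semigroup. The Bakry–Émery estimate [BGL] gives $|\nabla H_t\phi|^2\le e^{ct}H_t|\nabla\phi|^2$ with $c=c(g)\ge0$. Hence
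$$
H_t(\phi^2)-(H_t\phi)^2=2\int_0^tH_s|\nabla H_{t-s}\phi|^2\,ds\le2te^{ct}H_t|\nabla\phi|^2 .
$$
Define
$$
\mu_t=H_t\mu,\qquad\alpha_t=e^{ct}(H_t\alpha+2tH_t\mu).
$$
These are smooth and positive. The two estimates above and the symmetry of $H_t$ give
$$
Q_{\alpha_t,\mu_t}(\phi)\ge Q_{\alpha,\mu}(H_t\phi)\qquad\text{for all }\phi\in C^\infty(M).
$$
So $H_t$ maps any negative subspace of $Q_{\alpha_t,\mu_t}$ injectively onto a negative subspace of $Q_{\alpha,\mu}$. Therefore $\lambda_k(\alpha_t,\mu_t)\ge1$.

It remains to show that $tH_t\mu\to0$ in $L^q$. Let $\mathcal M\alpha$ be the Hardy–Littlewood maximal function of $\alpha$. It lies in $L^q$ because $q>1$. Applying (2.2) to a cutoff function gives
$$
\mu(B_r(x))\le C(1+r^{-2})\,r^m\,\mathcal M\alpha(x).
$$
By the Gaussian upper bound for the heat kernel, for $t\le1$,
$$
tH_t\mu(x)\le Ct^{1-m/2}\sum_{j\ge0}e^{-4^j/C}\mu\big(B_{2^j\sqrt t}(x)\big)\le C\,\mathcal M\alpha(x).
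$$
Also $\|tH_t\mu\|_{L^1}=t\mu(M)\to0$. Since $q<\infty$, dominated convergence finishes the proof. ∎

*Proof of Theorem A.* We may assume $\lambda_k(\alpha,\mu)>0$ and rescale so that it equals $1$. Lemma 7.1 gives
$$
\bar\lambda_{k,p}(\alpha,\mu)\le\liminf_{t\to0}\bar\lambda_{k,p}(\alpha_t,\mu_t)\le\Lambda_{k,p}(g).
$$

Suppose that equality holds, and write $\Lambda=\Lambda_{k,p}(g)$. Normalize all pairs so that the first entry has unit $L^q$ norm and the second has unit mass. Then $\lambda_k(\alpha,\mu)=\Lambda$, and $(\alpha_t,\mu_t)$ is a smooth maximizing family converging to $(\alpha,\mu)$. By (F1),
$$
(\Lambda^{(p-2)/2}\alpha,\ \Lambda^{p/2}\mu)=(|du|^{p-2},\ |du|^pdv)
$$
for a locally stable $p$-harmonic map $u:M\to S^\infty$.

This pair has $\lambda_k=1$, so $Q_u$ has index at most $k$. By Theorem C, $u$ takes values in a finite-dimensional sphere. The regularity statements are (F3) and Proposition 3.2. ∎

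## 8. Sharpness: proof of Theorem B

*The metric.* Put $n=m-j-1$ and $a=(n+1-p)/2$. Since $n\ge(1+\sqrt p)^2$, we have $a^2\ge n$ and $p<n$. Choose $\tau>0$ so small that
$$
4\tau(a+n\tau)\le1,\qquad e^{-(2a+2)\tau}\ge\tfrac12 .
$$
Let $h:\mathbb R\to(0,1]$ be smooth and even, with $h(t)=e^{-|t|}$ for $|t|\ge\tau$ and $h\ge e^{-\tau}$ on $[-\tau,\tau]$. The metric $h^2(dt^2+g_{S^n})$ on $\mathbb R\times S^n$ is that of a punctured Euclidean ball at each end. It therefore extends smoothly to $S^{n+1}$.

Let $M$ be the product of this sphere with a flat torus $\mathbb T^j$ whose nonzero eigenvalues are at least $\tau^{-2}$. Define
$$
u(t,\omega,y)=\omega\in S^n .
$$
Then $|du|^2=n/h^2$. The map is smooth and $p$-harmonic away from the two tori $\{t=\pm\infty\}$, along which $|du|$ is unbounded. These tori have codimension $n+1>p$, so $u\in W^{1,p}$ and $u$ is weakly $p$-harmonic on $M$.

*The index is at most one.* We have
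$$
Q_u(\phi)=n^{(p-2)/2}\int h^{2a}\big(\phi_t^2+|\nabla_\omega\phi|^2+h^2|\nabla_y\phi|^2-n\phi^2\big)\,dt\,d\omega\,dy .
$$
Expand $\phi\in C^\infty(M)$ in eigenfunctions of $S^n$ and $\mathbb T^j$. Nonconstant spherical harmonics contribute nonnegatively, because their eigenvalues are at least $n$.

Consider a remaining mode, with torus eigenvalue $\xi$ and coefficient $\varphi(t)$. Both $\varphi$ and $\varphi'$ are bounded, and integration by parts gives
$$
\int_\tau^\infty e^{-2at}(\varphi'^2-a^2\varphi^2)\,dt=\int_\tau^\infty e^{-2at}(\varphi'-a\varphi)^2dt-ae^{-2a\tau}\varphi(\tau)^2 .
$$
Since $a^2\ge n$, it follows that
$$
\int_0^\infty h^{2a}\big(\varphi'^2+(\xi h^2-n)\varphi^2\big)dt\ge\frac12\int_0^\tau(\varphi'^2+\xi\varphi^2)\,dt-(a+n\tau)\max_{[0,\tau]}\varphi^2 .
$$
If either $\varphi(0)=0$ or $\xi\ge\tau^{-2}$, then
$$
\max_{[0,\tau]}\varphi^2\le2\tau\int_0^\tau(\varphi'^2+\xi\varphi^2)\,dt,
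$$
and the preceding lower bound is nonnegative. The same argument applies on $(-\infty,0]$.

Thus $Q_u\ge0$ on the hyperplane of functions with zero mean on $\{t=0\}$. So $\lambda_1(|du|^{p-2},|du|^pdv)\ge1$. With $E=\int|du|^p$, this gives
$$
\bar\lambda_{1,p}(|du|^{p-2},|du|^pdv)\ge E^{2/p}.
$$

*Maximality.* We use Hersch's balancing argument [He, EI]. Let $(\alpha,\mu)$ be admissible with $\mu$ absolutely continuous. Then $u_*\mu$ is absolutely continuous on $S^n$, so there is a Möbius transformation $F$ with $\int F\circ u\,d\mu=0$.

The inequality $\lambda_1(\alpha,\mu)\int\phi^2d\mu\le\int\alpha|\nabla\phi|^2$ holds for smooth $\phi$ with zero $\mu$-mean. By approximation it holds for bounded $W^{1,p}$ functions with zero $\mu$-mean. Summing over the coordinates of $F\circ u$ gives
$$
\lambda_1(\alpha,\mu)\,\mu(M)\le\int\alpha|d(F\circ u)|^2\le\|\alpha\|_{L^q}\Big(\int|d(F\circ u)|^p\Big)^{2/p}\le\|\alpha\|_{L^q}E^{2/p}.\tag{8.1}
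$$
The last step is Hölder's inequality on $S^n$. It uses $|d(F\circ u)|=|dF|/h$, the bound $p<n$, and the fact that $\int_{S^n}|dF|^n$ does not depend on $F$.

Hence $\Lambda_{1,p}(g)\le E^{2/p}$. By the inequality in Theorem A, $\Lambda_{1,p}(g)=E^{2/p}$, and $u$ induces a maximizer.

*Uniqueness.* By Theorem A, any maximizer $(\alpha,\mu)$ has $\mu$ absolutely continuous, so it gives equality throughout (8.1). Equality in the last step makes $|dF|$ constant, so $F$ is an isometry. Equality in the middle step gives $\alpha=c|du|^{p-2}$. Equality in the first step makes the coordinates of $u$ eigenfunctions, so
$$
\lambda_1(\alpha,\mu)\,u\,\mu=-\operatorname{div}(\alpha\,du)\,dv=c|du|^pu\,dv .
$$
Since $|u|=1$, the measure $\mu$ is a multiple of $|du|^pdv$. ∎

## References

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[CN] J. Cheeger, A. Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, *Comm. Pure Appl. Math.* 66 (2013).

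[EI] A. El Soufi, S. Ilias, Immersions minimales, première valeur propre du laplacien et volume conforme, *Math. Ann.* 275 (1986).

[He] J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, *C. R. Acad. Sci. Paris* 270 (1970).

[Ho] M.-C. Hong, On the Jäger–Kaul theorem concerning harmonic maps, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 17 (2000).

[KS] M. Karpukhin, D. Stern, Existence of harmonic maps and eigenvalue optimization in higher dimensions, *Invent. Math.* 236 (2024); arXiv:2207.13635.

[MM] K. Mazowiecka, M. Miśkiewicz, Regularity of minimizing $p$-harmonic maps into spheres and sharp Kato inequality, arXiv:2302.06738.

[P] R. Petrides, Maximizing one Laplace eigenvalue on $n$-dimensional manifolds, arXiv:2211.15636.

[SU] R. Schoen, K. Uhlenbeck, Regularity of minimizing harmonic maps into the sphere, *Invent. Math.* 78 (1984).

[V1] D. Vinokurov, Maximizing higher eigenvalues in dimensions three and above, arXiv:2506.09328.

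[V2] D. Vinokurov, Eigenvalue optimization in higher dimensions and $p$-harmonic maps, arXiv:2601.17896.

[V3] D. Vinokurov, Eigenvalue optimization via a first-variation formula, arXiv:2606.31869.

[XY] Y. L. Xin, Y. H. Yang, Regularity of $p$-harmonic maps into certain manifolds with positive sectional curvature, *J. Reine Angew. Math.* 466 (1995).
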